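# The affine group is the limit of smooth anonymous prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bajpai and Velleman showed that an arbitrary function on the line can be predicted from its past, with countably many errors, by a rule invariant under affine changes of time. They showed that this fails for smooth changes of time and asked what happens in between. We prove in ZFC that it fails as soon as any single non-affine smooth map is added. If that map is analytic, for example $x^3$, the errors cannot even be confined to a null set. In the positive direction, prediction is possible for all piecewise linear changes of time, for every solvable group, and for every countable family.

## 1. Introduction

Let $S$ be a nonempty set. A *scenario* is a function $f:\mathbb R\to S$. A *predictor* assigns to each scenario $f$ a scenario $P(f)$ such that $P(f)(x)$ depends only on $x$ and $f|_{(-\infty,x)}$. It makes an *error* at $x$ if $P(f)(x)\ne f(x)$.

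Let $T$ be a subset of the group $\mathrm{Homeo}^+(\mathbb R)$ of increasing bijections. A predictor is *$T$-anonymous* if $P(f\circ g)=P(f)\circ g$ for all $f$ and all $g\in T$. It is then anonymous for the group $\langle T\rangle$. Call $T$ *predictable* if, for every $S$, some $T$-anonymous predictor makes only countably many errors in every scenario. Let $T_2$ be the group of increasing affine maps and $T_3$ the set of increasing $C^\infty$ bijections.

### Previous results

- Hardin and Taylor [HT1, HT2] proved that the group of translations is predictable.
- Bajpai and Velleman [BV] proved that $T_2$ is predictable and $T_3$ is not. They asked what happens for $T_2\subseteq T\subseteq T_3$, in particular for polynomials, analytic functions and computable functions.
- Cox and Elpers [CE] extended the positive result to groups whose commutator subgroup acts freely and whose non-identity elements have at most one fixed point. Such groups are metabelian by Hölder's theorem. They also proved that for infinitely Lipschitz diffeomorphisms the errors cannot be confined to null sets.
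- Cody, Cox and Lee [CCL] obtained a negative answer for the family of all analytic increasing bijections, assuming the continuum hypothesis (CH). Their construction was refined in [ABCC].

I know of no earlier ZFC answer for analytic maps, and no earlier answer for polynomials.

### New results

We work in ZFC and write $\mathfrak c=2^{\aleph_0}$.

**Theorem A.** Let $h\in\mathrm{Homeo}^+(\mathbb R)$ be $C^\infty$ on an open interval $J$ and not fractional linear on $J$. There is a set $X\subseteq(0,\infty)$ of cardinality $\mathfrak c$ with the following property. For every $S$, every function $X\to S$ extends to a scenario $f$ such that $P(f)$ is constant on $X$ for every $(T_2\cup\{h\})$-anonymous predictor $P$.

If $h$ is real analytic on $J$, then $X$ can be chosen to meet every Cantor subset of $(0,\infty)$ in $\mathfrak c$ points.

**Corollary B.**

1. A family $T$ with $T_2\subseteq T\subseteq T_3$ is predictable if and only if $T=T_2$.
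2. Let $h$ be a non-affine analytic increasing bijection. There is a $\{0,1\}$-valued scenario in which the errors of every $(T_2\cup\{h\})$-anonymous predictor meet every Cantor subset of $(0,\infty)$. In particular they have full outer measure in $(0,\infty)$.

*Proof.* A fractional linear bijection of $\mathbb R$ is affine, so Theorem A applies to every non-affine $h\in T_3$. Split $X$ into two sets of size $\mathfrak c$ and give them the values $0$ and $1$. Every anonymous predictor errs on all of one of them. In the analytic case, a transfinite recursion makes both sets meet every Cantor set. The "if" in (1) is from [BV]. ∎

Once corners are allowed, the positive theorem does extend.

**Theorem C.** Let $G\le\mathrm{Homeo}^+(\mathbb R)$ have a solvable subgroup of countable index. Let $\widehat G$ consist of the increasing bijections that, for each $x$, agree with some element of $G$ on some interval $(x-\varepsilon,x)$. Then $\widehat G$ is predictable.

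This contains the positive theorems of [BV] and [CE]. It shows that the non-solvable group of all piecewise linear increasing bijections is predictable. So is every countable family, such as the computable increasing bijections. By Corollary B, the computable ones together with $T_2$ are not.

Section 2 proves Theorem C. Section 3 reduces Theorem A to a freeness statement, proved in Sections 4–6. Only Section 6 uses deep external results. The case $h=x^3$, which already settles the polynomial and analytic questions, needs only Sections 3 and 5.1.

## 2. Proof of Theorem C

Fix $S$. For a group $G$, write $(f,x)\sim_G(F,y)$ if some $g\in G$ satisfies $g(x)=y$ and $F\circ g=f$ on an interval $(q,x)$. We say that $g$ *witnesses* this equivalence. It then also witnesses $(f,t)\sim_G(F,g(t))$ for every $t\in(q,x)$.

When $f$ is fixed, $x\sim_G y$ means $(f,x)\sim_G(f,y)$. A *$G$-conflict* is a pair $x\sim_Gy$ with $f(x)\ne f(y)$. Call $G$ *tame* if for every $f$ some countable set $C_f$ contains a member of every $G$-conflict. The trivial group is tame.

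The first lemma adapts the well-ordering strategy of Hardin and Taylor.

**Lemma 2.1.** If $G$ is tame, there is a $\widehat G$-anonymous predictor with countably many errors in every scenario.

*Proof.* Well-order the scenarios. For a $\sim_G$-class, take the least $F$ such that the class contains a pair $(F,y)$. If $y$ can be chosen outside $C_F$, assign to the class the guess $F(y)$, which does not depend on that choice. Otherwise assign any guess. Let $P(f)(x)$ be the guess of the class of $(f,x)$. This is a $\widehat G$-anonymous predictor, because $(f\circ g,x)\sim_G(f,g(x))$ for $g\in\widehat G$.

Suppose $f$ has uncountably many errors. For each error $x$, let $F_x$ be the least scenario of its class. Choose $g_x\in G$ and a rational $q_x<x$ with $F_x\circ g_x=f$ on $(q_x,x)$. Pass to an uncountable set $E$ of errors on which $q_x$ is constant.

For $x<x'$ in $E$ we have $(f,x)\sim_G(F_{x'},g_{x'}(x))$, so $F_x\preceq F_{x'}$. A nondecreasing map from a set of reals to a well-order has countable range. We may therefore assume that $F_x=F$ on $E$.

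Choose $x'\in E$ with uncountably many predecessors in $E$. One of them, $x$, has $g_{x'}(x)\notin C_F$. Then $P(f)(x)=F(g_{x'}(x))=f(x)$, a contradiction. ∎

**Lemma 2.2.** Let $N\le G$ be tame. If $N$ has countable index, or if $N=[G,G]$, then $G$ is tame.

*Proof.* Suppose tameness of $G$ fails for $f$. A maximal disjoint family of conflicts is uncountable. So there is a *bad family*: a number $q$ and uncountably many triples $(x_i,y_i,g_i)$ with $g_i\in G$, the $x_i$ distinct, the $y_i$ distinct, and
$$q<x_i,\qquad g_i(x_i)=y_i,\qquad f\circ g_i=f\text{ on }(q,x_i),\qquad f(x_i)\ne f(y_i).$$

Give $\mathrm{Homeo}^+(\mathbb R)$ the compact-open topology, in which it is a second countable topological group. Call $j$ a *limit index* if every neighbourhood of $(x_j,g_j)$ contains $(x_i,g_i)$ for uncountably many $i$ with $x_i<x_j$. In any set of reals, only countably many points have countably many predecessors. Applying this in each basic open set shows that limit indices exist.

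For a limit index $j$, the triples
$$\bigl(g_j(x_i),\,y_i,\,g_ig_j^{-1}\bigr),\qquad x_i<x_j,\tag{1}$$
form a bad family with $g_j(q)$ in place of $q$. If $N$ has countable index, we may first arrange that all $g_i$ lie in one coset $Ng$. Then (1) contradicts the tameness of $N$.

Now let $N=[G,G]$. Fix $q'\in(g_j(q),y_j)$. When $(x_i,g_i)$ is close to $(x_j,g_j)$, the points $g_j(x_i)$ and $y_i$ exceed $q'$, while $g_i(q)<q'$. So these triples (1) form a bad family for $q'$, and so do their inverses. Passing to a subfamily, inverting if necessary, and renaming, we may assume
$$q<y_i<x_i\quad\text{for all }i.$$

Let $C$ be a countable set meeting every $N$-conflict of $f$. Discard countably many triples so that $x_i,y_i\notin C$. Take a limit index $j$ of this family, and put $b=g_j$ and $k_i=b^{-1}g_ib$.

As $(x_i,g_i)\to(x_j,b)$, both $b(x_i)$ and $k_i(x_i)$ tend to $y_j\in(q,x_j)$. Hence uncountably many $i$ satisfy
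$$x_i<x_j,\qquad q<b(x_i)<x_i,\qquad q<k_i(x_i)<x_j.$$
For these $i$, each of the three factors of $k_i$ preserves $f$ near the point where it is applied. Thus $k_i$ witnesses $x_i\sim_Gk_i(x_i)$, and $f(k_i(x_i))=f(x_i)$.

It follows that $k_ig_i^{-1}\in N$ witnesses a conflict between $y_i$ and $k_i(x_i)$, so $k_i(x_i)\in C$. Pass to an uncountable subfamily on which $k_i(x_i)$ is constant. All its $y_i$ are $\sim_N$-equivalent. They lie outside $C$, so they have the same $f$-value.

Choose $i$ such that uncountably many $y_l$ lie in $(g_i(q),y_i)$, and put $t_l=g_i^{-1}(y_l)$. Since $N$ is normal, $t_l\sim_Nx_i$. Also $f(t_l)=f(y_l)=f(y_i)\ne f(x_i)$. Hence all these $t_l$ lie in $C$, a contradiction. ∎

Induction on derived length shows that the group in Theorem C is tame, and Lemma 2.1 proves the theorem.

## 3. From free families to bad scenarios

Let $h$ and $J$ be as in Theorem A. Suppose the Schwarzian derivative of $h$ vanished on a whole component of $\{x\in J:h'(x)>0\}$. Then $h$ would be fractional linear there, so $h'$ could not tend to $0$ at an endpoint inside $J$. The component would be $J$, which is excluded.

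We may therefore shrink $J$ so that $h'>0$ and the Schwarzian has no zero. Shrinking again, either $h$ is analytic on $J$, or it is analytic on no subinterval.

For $a\in J$ put
$$h_a(t)=\frac{h(a+t)-h(a)}{h'(a)}.$$
Identify a scalar $\lambda$ with the map $t\mapsto\lambda t$. For $H=h_a$ consider two *patterns*:
$$\text{(I)}\quad \mu H\lambda,\qquad\qquad\text{(II)}\quad \mu\,E_{\lambda_1,\sigma_1}E_{\lambda_2,\sigma_2}E_{\lambda_3,\sigma_3},\quad\text{where }E_{\lambda,\sigma}=\lambda^{-1}H\sigma H^{-1}\lambda.$$

Fix a pattern and write it as $g_\theta=\mu\gamma_\nu$. Here $\theta=(\nu,\mu)$, with $\mu\in(0,\infty)$ and the remaining parameters $\nu$ in $U=(1,2)$ or $U=(1,2)^6$. These maps belong to $\langle T_2,h\rangle$ and fix $0$. Choose $b>0$ so small that computing $\gamma_\nu(t)$, for $\nu\in U$ and $0<t<b$, uses only $h|_J$ and its inverse.

A *word* always means a nontrivial reduced word in a free group. Given a word $w$ in $k$ letters, parameters $\theta_1,\dots,\theta_k$ and a point $t>0$, apply the letters in turn. This gives a walk in which each step runs along or against an edge $s\to g_{\theta_j}(s)$ with *tail* $s$.

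Let $D_w$ be the set of $(t,\theta_1,\dots,\theta_k)$ for which all tails are less than $b$. It is open. Its fibre over each parameter tuple is a nonempty interval $(0,c)$, so it is connected. Let $Z_w\subseteq D_w$ be the relatively closed set where the walk returns to $t$. Call the family *generically free* if every $Z_w$ has empty interior.

**Proposition 3.1.** If the family is generically free for some $a$ and some pattern, then Theorem A holds for $h$.

*Proof.* Write $z$ for the starting point, restrict it to $(0,b)$, and replace each coordinate $\mu_j$ by $x_j=\mu_j\gamma_{\nu_j}(z)$. This change of variables is a diffeomorphism, analytic if $h|_J$ is.

We seek $z$ and distinct points $(\nu_i,x_i)\in U\times(0,\infty)$, $i<\mathfrak c$, such that
$$\text{no tuple consisting of }z\text{ and distinct points }(\nu_i,x_i)\text{ lies in any }Z_w.\tag{2}$$

By the Kuratowski–Ulam theorem [K, 8.41], there is a $z$ at which the sections of all the $Z_w$ are meagre. Mycielski's theorem [K, 19.1] says that, given countably many meagre relations on a nonempty perfect Polish space, some Cantor set has no tuple of distinct points in any of them. This gives (2).

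In the analytic case we choose differently. The sets $Z_w$ are covered by the zero sets of countably many nonzero analytic functions on open boxes. List the Cantor subsets of $(0,\infty)$ as $K_i$, $i<\mathfrak c$, each one $\mathfrak c$ times.

Choose $z$, the coordinates of the $\nu_i$, and the points $x_i\in K_i$, one real at a time and all distinct. Maintain the condition that none of our functions becomes identically zero when some or all of its variables are replaced by distinct chosen reals. For a nonzero analytic function on a box, only countably many values of a given variable make it vanish identically. So fewer than $\mathfrak c$ values are excluded at each step, and we obtain (2).

Let $g_i$ be the member of the family with parameter $\nu_i$ and $g_i(z)=x_i$. Form a graph on $(0,\infty)$ with an edge $t\to g_i(t)$ for each $i$ and each $0<t<z$.

The $x_i$ lie in different components. Otherwise take a shortest path, possibly empty, from $x_i$ to $x_j$ with $i\ne j$. Precede it by the edge $z\to x_i$ and follow it by the reverse of $z\to x_j$. The result is a closed walk at $z$ with a nontrivial reduced word, contrary to (2).

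Let $X=\{x_i:i<\mathfrak c\}$. Extend a given function on $X$ to a scenario $f$ that is constant on each component and on $(-\infty,0]$. Then $f\circ g_i=f$ on $(-\infty,z)$. As in [BV], every anonymous predictor satisfies
$$P(f)(x_i)=P(f\circ g_i)(z)=P(f)(z).\qquad∎$$

## 4. Cycles and the nowhere analytic case

This section applies both to real $C^\infty$ functions and to holomorphic functions. A *cycle* of length $n$ is a system of identities
$$z_{e+1}=m_e(\theta)\,k_e(z_e)\quad(1\le e\le n),\qquad z_{n+1}=z_1,\tag{3}$$
on a nonempty open set of points $(t,\theta)$, where $\theta$ is a tuple of nonzero scalars. The $k_e$ are functions of one variable, and the $m_e$ are nonconstant Laurent monomials. The $z_e$ are functions of $(t,\theta)$ with $z_e\ne0$ and $\partial_tz_e\ne0$. We freely shrink the open set and take $z_1$ as the coordinate $t$.

If the walk of a word in pattern (I) closes on an open set, we get a cycle with every $k_e=H^{\pm1}$. To see this, pass to the cyclically reduced core of the word and let the $z_e$ be the successive arguments of $H^{\pm1}$. The connecting scalars are
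$$\mu_j\lambda_{j'},\qquad \mu_j/\mu_{j'},\qquad \lambda_{j'}/\lambda_j,\qquad 1/(\lambda_j\mu_{j'}).$$
In the middle two cases $j\neq j'$, so all are nonconstant.

**Lemma 4.1.** Given a cycle, there is a cycle of length $n\ge2$ such that:

1. $k_1,\dots,k_{n-1}$ are restrictions of functions in the given cycle;
2. $dz_i\wedge dz_j\ne0$ everywhere, for $i\ne j$;
3. every $k_e$ is analytic and satisfies an algebraic differential equation.

*Proof.* Take a shortest cycle with property 1. Length one is impossible, since it would give $m_1(\theta)=t/k_1(t)$.

Suppose $dz_i\wedge dz_j=0$ on an open set, with $i<j$. Locally $z_i=\Phi(z_j)$. Then $z_{i+1},\dots,z_j$ form a shorter cycle with functions $k_{i+1},\dots,k_{j-1},k_i\circ\Phi$. This is a contradiction, so property 2 holds after shrinking.

Let $\Psi$ be the list consisting of $\theta$, the $z_e$, and all $k_e^{(i)}(z_e)$ with $0\le i<n$. Compute $z_{n+1}$ from $z_1=t$ by (3), and differentiate $z_{n+1}=t$ exactly $n$ times along a constant vector $v$ in $(t,\theta)$-space. This gives
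$$\sum_e M_e\,k_e^{(n)}(z_e)\,dz_e(v)^n=Q(v,\Psi),\qquad M_e=m_e\prod_{i>e}m_ik_i'(z_i)\ne0,$$
where $Q$ is polynomial in $v$, $\Psi$ and $\theta^{-1}$.

The $n$th powers of $n$ pairwise non-proportional linear forms are linearly independent, by a Vandermonde determinant. So each $k_e^{(n)}(z_e)$ is locally a rational function of $\Psi$ with nonvanishing denominator. Hence $\partial_t\Psi$ is such a function of $\Psi$.

For fixed $\theta$, it follows that $\Psi$ is analytic in $t$, and so every $k_e$ is analytic. Moreover, $\Psi$ generates a field of finite transcendence degree that is closed under $d/dz_e=(\partial_tz_e)^{-1}\partial_t$. This proves property 3. ∎

If $h$ is analytic on no subinterval of $J$, applying the lemma to $k_1$ shows that pattern (I) is generically free. This proves Theorem A in that case.

## 5. The analytic case

### 5.1 Laws and reduction modulo $p$

Let $H=t+c_2t^2+\cdots$ be a formal series over a commutative ring. A word $w$ is a *law* of a pattern for $H$ if $w(g_1,\dots,g_k)=t$, where the $g_j$ are copies of the pattern with independent invertible indeterminates as parameters.

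This condition is the vanishing of a family of integer polynomials in the $c_n$. So laws persist under ring homomorphisms and coefficientwise limits. Laws of (I) also persist under the rescaling $H\mapsto H^\rho=\rho^{-1}H\rho$. Inverting the letters shows that (I) has a law for $H$ if and only if it has one for $H^{-1}$.

If $h|_J$ is analytic and a pattern has no law for $h_a$, then its family is generically free. Indeed, if $Z_w$ has interior, then $Z_w=D_w$ by connectedness, and Taylor expansion at $t=0$ shows that $w$ is a law.

**Lemma 5.1.** Let $R$ be a domain of characteristic zero, and let $H=\sum_{n\ge1}b_nt^n/n!$ with $b_1=1$ and $b_n\in R$. If (I) has a law for $H$, then for every prime $p$ the element $b_p$ lies in every prime ideal $\mathfrak q$ containing $p$.

*Proof.* Suppose $b_p\notin\mathfrak q$. Following Dwork's rescaling, work in the torsion-free ring $R'=R_{\mathfrak q}[\varpi]/(\varpi^{p-1}-p)$. The $n$th coefficient of $H^\varpi$ is $b_n\varpi^{n-1}/n!$.

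By Legendre's formula, $\varpi^{n-1}/n!$ is a unit times $\varpi^{s(n)-1}$, where $s(n)$ is the sum of the base-$p$ digits of $n$. So $H^\varpi$ has coefficients in $R'$. Its image over the fraction field of $R/\mathfrak q$, with $\varpi\mapsto0$, is an additive series
$$\bar H=t+ct^p+c't^{p^2}+\cdots,\qquad c\ne0.$$
The law $w$ holds for $\bar H$. Specialize it to $g_j=\lambda_j^{-1}\bar H\lambda_j=t+c\lambda_j^{p-1}t^p+\cdots$.

Additive series form a ring under addition and composition. The assignment $X_j\mapsto g_j-t$ defines a homomorphism to this ring from the noncommutative power series ring $\mathbb F_p\langle\!\langle X_1,\dots,X_k\rangle\!\rangle$.

By Magnus's classical argument, $w(1+X_1,\dots,1+X_k)\ne1$. Explicitly, suppose the $s$th syllable of $w$ has letter $i_s$ and exponent $p^{a_s}e_s$, with $p\nmid e_s$. Then the monomial $\prod_sX_{i_s}^{p^{a_s}}$ has coefficient $\prod_s e_s\ne0$.

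Let $r\ge1$ be the least degree occurring in $w(1+X_1,\dots,1+X_k)-1$. A monomial $X_{j_0}\cdots X_{j_{r-1}}$ maps to
$$\prod_{s=0}^{r-1}\bigl(c\lambda_{j_s}^{p-1}\bigr)^{p^s}\,t^{p^r}+\text{higher terms}.$$
By uniqueness of base-$p$ expansions, distinct monomials in the $X_j$ give distinct monomials in the $\lambda_j$. So the coefficient of $t^{p^r}$ in $w(g_1,\dots,g_k)$ is nonzero, a contradiction. ∎

**Corollary 5.2.** For $\alpha\in\mathbb Q\setminus\{0,\pm1\}$, pattern (I) has no law for $B_\alpha(t)=((1+t)^\alpha-1)/\alpha$.

*Proof.* Here $b_n=(\alpha-1)\cdots(\alpha-n+1)$. If a prime $p$ divides the numerator of $\alpha$, then all $b_n$ lie in $\mathbb Z_{(p)}$ and $b_p$ is a unit, so Lemma 5.1 applies. Otherwise apply this to $1/\alpha$, since the compositional inverse of $B_\alpha$ is a rescaling of $B_{1/\alpha}$. ∎

For $h=x^3$ we have $h_1=B_3$, so Theorem A is now proved for $x^3$. Related freeness theorems for powers and translations were proved by other methods in [W, Co].

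### 5.2 General analytic maps

**Theorem 5.3.** Let $h$ be holomorphic on a disc, with $h'$ nowhere zero. Suppose that words $w_{\rm I}$ and $w_{\rm II}$ are laws of (I) and (II), respectively, for $h_a$ at every point $a$ of the disc. Then $h$ is fractional linear.

This implies the analytic case of Theorem A. Suppose both patterns had laws at every $a\in J$. One pair of words would serve for uncountably many $a$. By the identity theorem it would serve throughout a complex disc, contradicting the nonvanishing of the Schwarzian.

*Proof.* Suppose $h$ is not fractional linear.

**Step 1: reduction to algebraic coefficients.** By Corollary 5.2, some integer polynomial expressing the law $w_{\rm I}$ is nonzero. So $h$ satisfies an algebraic differential equation with integer coefficients. Take one of least order, and then of least degree in the top derivative. Its partial derivative $s$ with respect to the top derivative (the separant) is a nonzero function.

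Put $\Delta=s\,h'\,(2h'h'''-3h''^2)\ne0$. Differentiating the equation shows that $R_0=\mathbb Z[h,h',h'',\dots,1/\Delta]$ is finitely generated. It is closed under $D=d/dt$.

Choose a homomorphism $\varepsilon:R_0\to\overline{\mathbb Q}$. The map $r\mapsto\sum_n\varepsilon(D^nr)t^n/n!$ is a homomorphism of differential rings. Its values converge, because the images of the generators solve a polynomial system of differential equations. The image of $h$ satisfies the same laws. It is not fractional linear, since $\Delta$ remains invertible.

We may therefore assume that $h\in\overline{\mathbb Q}[[t]]$ is convergent, that $\Delta(0)\ne0$, and that
$$R=\mathbb Z[t,h,h',h'',\dots,1/\Delta]$$
is finitely generated.

**Step 2: $D^p=0$ on $R/pR$ for almost all $p$.** Apply Lemma 5.1 with $b_n=D^nh/Dh$. It shows that $D^ph$ is nilpotent modulo $p$. Since $R$ is a finitely generated domain of characteristic zero, $R/pR$ is reduced for almost all $p$. For those $p$, the derivation $D^p$ of $R/pR$ kills $t$ and all $D^nh$, so it vanishes.

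**Step 3: $h$ is an algebraic function.** Section 6 deduces this from Steps 1 and 2 and the law $w_{\rm I}$.

**Step 4: the algebraic case.** Let $C$ be the compact Riemann surface of $h$, with function field generated by $u=t$ and $v=h(t)$. The coefficients of $h_a$ are meromorphic in $a\in C$. So both laws hold at all but finitely many $a\in C$.

At a point $P\in C$, put $\bar u=u-u(P)$ if $u(P)$ is finite, and $\bar u=u$ otherwise. Define $\bar v$ likewise, and let $\alpha=\operatorname{ord}_P\bar v/\operatorname{ord}_P\bar u$. Then $\bar v=\text{const}\cdot\bar u^{\alpha}(1+o(1))$. Hence the rescaling of $h_a$ by $\rho=\bar u(a)$ tends to $B_\alpha$ as $a\to P$. By Corollary 5.2, $\alpha=\pm1$ at every point.

In particular, $u$ and $v$ have equal ramification indices everywhere. If $v$ had degree one, then $u$ would too, and $h$ would be fractional linear. So $\deg v\ge2$.

The nonconstant function $dv/du$ has a pole $P$. Since $dv/du\sim\text{const}\cdot\bar u^{\alpha-1}$, at this point $\alpha=-1$, $u(P)$ is finite and $v(P)=\infty$.

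Choose a general point $a$. Normalize $u$ and $v$ affinely so that $u(a)=v(a)=0$ and $v=h_a(u)$ near $a$. Then $u(P)\ne0$. Since $\deg v\ge2$, there is a point $Q$ with $v(Q)=0$ and $u(Q)\ne0,\infty$, at which $u$ and $v$ are unramified.

Put $A=u\,dv/du$. Near $a$, regarded as a function of $v$, it has the property that $s\mapsto E_{\lambda,e^s}$ is the flow of $\lambda^{-1}A(\lambda t)\partial_t$. For all but finitely many $c\in C$, use the branch of $A$ at $c$ to define a vector field near $t=1$:
$$\xi_c=v(c)^{-1}A(v(c)t)\,\partial_t.$$

Set each $\mu=1$ in the law $w_{\rm II}$ and conjugate by a small dilation. We find that $w_{\rm II}$ is the identity on the maps
$$g_j=\exp(s_{j1}\xi_{c_{j1}})\exp(s_{j2}\xi_{c_{j2}})\exp(s_{j3}\xi_{c_{j3}}),$$
as a power series in $t-1$ and the $s_{ji}$, for an open set of tuples $(c_{ji})$.

Each coefficient of this identity is a polynomial in the Taylor coefficients of the vector fields, and these are meromorphic in the $c_{ji}$. So the identity holds whenever the fields are defined. It also survives multiplying each field by a constant and taking limits.

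Normalize $\xi_c$ to equal $\partial_t$ at $t=1$. As $c\to Q$ it tends to $\partial_t$, since $A(Q)\ne0,\infty$. As $c\to P$ it tends to $t^2\partial_t$, since $A\sim\text{const}\cdot v^2$ there. Thus $w_{\rm II}$ is the identity on the fractional linear maps
$$g_j=\exp(r_j\partial_t)\exp(st^2\partial_t)\exp(-r_j\partial_t).$$
This is a rational identity, so it holds for all $r_j$ and $s$.

Take $r_j=2j$ and $s=2$. By Sanov's theorem, $t+2$ and $t/(1-2t)$ freely generate a free group. Hence these $g_j$ satisfy no relation, a contradiction. ∎

## 6. Proof of Step 3

We show that a cycle forces a certain Lie algebra attached to $h$ to be nilpotent. If $h$ were transcendental, this would produce a closed 1-form that Step 2 rules out.

### 6.1 The Lie algebra of a dense plaque

The construction below is a version of the Lie algebra of Malgrange's Galois groupoid [M]. We prove the properties we need.

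Varieties are complex, and we freely pass to smooth affine open subsets. Foliations are algebraic and nonsingular. A *plaque* is a fibre of the transverse coordinate of a holomorphic flow box. We use two standard facts.

- **(F1)** The Zariski closure of a plaque is irreducible and invariant under the foliation. It is smooth along the plaque, because its singular locus is a proper invariant subvariety.
- **(F2)** If a morphism maps a plaque $L$ onto a nonempty open subset of a plaque $L'$, it is dominant between their Zariski closures. By generic smoothness, it is a submersion between those closures at some point of $L$.

Let $V$ have a foliation $\mathcal F$ of codimension $q$, with a transverse coordinate $y$ whose plaque $y^{-1}(0)$ is Zariski dense. Consider the variety of $r$-jets of maps $\varphi:(\mathbb C^m,0)\to V$, with arbitrary target point. The jets of vector fields along $\varphi$ tangent to $\mathcal F$ define a foliation of this variety. Its transverse coordinate is the $r$-jet of $y\circ\varphi$.

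For a germ $\pi:(\mathbb C^m,0)\to(\mathbb C^q,0)$, let $L_r(\pi)$ be the plaque on which $y\circ\varphi=\pi$ to order $r$. Let $Y_r(\pi)$ be its Zariski closure. Let
$$\mathfrak a_r(\pi)\subseteq\bigl(\mathbb C[[x_1,\dots,x_m]]/(x)^{r+1}\bigr)^q$$
be the image under $dy$ of the tangent space of $Y_r(\pi)$ at a point of $L_r(\pi)$. By (F1) it does not depend on the point. By (F2), truncation maps $\mathfrak a_{r+1}(\pi)$ onto $\mathfrak a_r(\pi)$.

Let $\mathfrak a(\pi)$ be the inverse limit. Put $\mathfrak g(V)=\mathfrak a(\mathrm{id})$, a space of formal vector fields on $(\mathbb C^q,0)$.

**Lemma 6.1.**

1. $\mathfrak g(V)$ is a Lie algebra, and evaluation at $0$ maps it onto $\mathbb C^q$.
2. $\mathfrak g(V\times V')=\mathfrak g(V)\oplus\mathfrak g(V')$.
3. Let $F:Z\to V$ be a morphism that maps leaves into leaves and restricts to a submersion between the dense plaques. Let $\pi$ be the induced map of transverse coordinates. Then every element of $\mathfrak g(Z)$ projects under $\pi$ to an element of $\mathfrak g(V)$, and every element of $\mathfrak g(V)$ arises in this way.

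*Proof.* (1) Evaluation is onto because $Y_0(\mathrm{id})=V$. A formal vector field $\xi$ defines, by $\varphi\mapsto d\varphi(\xi)$, a derivation of the ring of regular functions of jets of all orders. This assignment respects brackets up to sign. On the plaques $L_r(\mathrm{id})$ we have $dy(d\varphi(\xi))=\xi$. So $\xi\in\mathfrak g(V)$ exactly when its derivation preserves the ideal of functions vanishing on these plaques. That condition is closed under brackets.

For the other parts, we first show that
$$\mathfrak a(\pi)=\{\xi\circ\pi:\xi\in\mathfrak g(V)\}\quad\text{when $\pi$ is a submersion.}\tag{4}$$
Choose source coordinates in which $\pi(x',x'')=x'$. The condition that $\partial\varphi/\partial x''$ be tangent to $\mathcal F$ to order $r-1$ is algebraic. It holds on $L_r(\pi)$, hence on $Y_r(\pi)$. So elements of $\mathfrak a_r(\pi)$ do not depend on $x''$. Restriction to $x''=0$ maps $L_r(\pi)$ onto $L_r(\mathrm{id})$, and (F2) gives (4).

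(2) The jet plaques of a product are products. Apply (4) to the two projections.

(3) By (F2), $\pi$ is a submersion. Composition with $F$ maps the plaque $L_r(\mathrm{id})$ of $Z$ onto an open subset of $L_r(\pi)$. By (F2), the map $\eta\mapsto d\pi(\eta)$ sends the space $\mathfrak a_r(\mathrm{id})$ of $Z$ onto $\mathfrak a_r(\pi)$. These spaces are finite-dimensional, so surjectivity passes to the inverse limit. Now use (4). ∎

### 6.2 Nilpotence

Let $V$ be the variety over $\overline{\mathbb Q}$ whose coordinate ring is generated by $R$ inside $\overline{\mathbb Q}[[t]]$. Foliate it by $D$. The solution curve through the point $t=0$ is a dense plaque, and we take a flow box at that point. Put $q=\dim V-1$. We must prove that $q=0$.

**Lemma 6.2.** $\mathfrak g(V)$ is nilpotent.

*Proof.* The law $w_{\rm I}$ for $H=h_0$ gives a holomorphic cycle whose functions are $H^{\pm1}$, evaluated as close to $0$ as we wish. Replace it by a cycle as in Lemma 4.1. Then $k_1=H^{\pm1}$, and we put $V_1=V$.

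For $e\ge2$, the ring $\mathbb C[z,k_e,k_e',\dots]$ becomes finitely generated after inverting a separant. Let $V_e$ be its spectrum, foliated by $d/dz$.

Each $V_e$ has a dense plaque and regular functions $\zeta_e,\kappa_e$ with $\kappa_e=k_e(\zeta_e)$ on that plaque. On $V_1$ these functions are $t$ and $H(t)$, in one order or the other. On a nearby plaque we have $\kappa_e=\tilde k_e(\zeta_e)$ for some function $\tilde k_e$. This function determines the plaque, since the remaining coordinates are obtained by differentiation.

Map the domain of the cycle into $(\mathbb C^*)^{\dim\theta}\times\prod_eV_e$, using $\theta$ and the points of the plaques with $\zeta_e=z_e$. Let $Z$ be the Zariski closure of the image. By (3) and the chain rule, its coordinate ring is closed under $\partial_t$ and the $\partial_{\theta_i}$. These commuting independent vector fields define a foliation for which the image is a dense plaque. As in (F1), $Z$ is smooth along it.

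The projections $Z\to V_e$ map leaves into leaves. Let $\pi_e$ be the induced transverse maps. Since $dz_1\wedge dz_e\ne0$, Lemma 6.1(3) applies to $Z\to V_1\times V_e$ for each $e\ge2$.

The equations $\zeta_{e+1}=m_e\kappa_e$, with indices modulo $n$, hold on all of $Z$. So on every nearby plaque of $Z$ the functions $\tilde k_e$ satisfy (3). With $\theta$ fixed, this determines $\tilde k_1$ from the others. Hence $\pi_1$ is constant on the local fibres of $(\pi_2,\dots,\pi_n)$. By the constant rank theorem at generic points, the components of $d\pi_1$ are linear combinations of those of $d\pi_2,\dots,d\pi_n$, with meromorphic coefficients. So a formal vector field killed by $d\pi_2,\dots,d\pi_n$ is killed by $d\pi_1$.

We finish with the usual commutator argument for subdirect products, as in [BHMS]. Let $\xi_2,\dots,\xi_n\in\mathfrak g(V)$. By Lemma 6.1 there are $\eta_e\in\mathfrak g(Z)$ projecting to $\xi_e$ under $\pi_1$ and to $0$ under $\pi_e$. The iterated bracket of $\eta_2,\dots,\eta_n$ projects to $0$ under every $\pi_e$ with $e\ge2$, hence also under $\pi_1$. So the iterated bracket of $\xi_2,\dots,\xi_n$ vanishes. ∎

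### 6.3 An arithmetic lemma

We use two published theorems.

- **Generalized Albanese maps** (Faltings–Wüstholz [FW]; see also [KR]). Every closed regular 1-form on a smooth irreducible quasi-projective variety $Y$ over $\overline{\mathbb Q}$ equals $F^*\beta$, for some morphism $F$ from $Y$ to a connected commutative algebraic group over $\overline{\mathbb Q}$ and some invariant 1-form $\beta$.
- **Bost's theorem** [B, Theorem 2.3]. Let $G$ be an algebraic group over a number field, and let $\mathfrak h$ be a Lie subalgebra of $\operatorname{Lie}G$. If the reduction of $\mathfrak h$ modulo almost every prime is closed under $p$th powers, then $\mathfrak h$ is the Lie algebra of an algebraic subgroup.

**Lemma 6.3.** Let $Y$ be as above. Let $\delta_1,\dots,\delta_l$ be vector fields on $Y$ whose $p$th powers vanish modulo almost every prime. Suppose that every rational function killed by all the $\delta_j$ is constant. Then every closed regular 1-form $\omega$ with all $\omega(\delta_j)=0$ is zero.

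*Proof.* Write $\omega=F^*\beta$ with $F:Y\to G$. Fix one of the fields $\delta$ and write $dF(\delta)=\sum_if_ie_i$. Here the $e_i$ are linearly independent invariant vector fields, and the $f_i$ are regular functions linearly independent over $\overline{\mathbb Q}$. Let $\mathfrak h_\delta$ be the span of the $e_i$. Since $\omega(\delta)=0$, the form $\beta$ vanishes on $\mathfrak h_\delta$.

The field $\delta+\sum_if_ie_i$ on $Y\times G$ is tangent to the graph of $F$. Modulo almost every prime, so is its $p$th power. By Jacobson's formula and the commutativity of $G$, that power is
$$\delta^p+\sum_i\bigl(f_i^pe_i^p+\delta^{p-1}(f_i)e_i\bigr).$$
Since $\delta^p=0$, this field is also vertical, so it vanishes.

For almost every prime the $f_i^p$ are linearly independent over the finite residue field. Hence each $e_i^p$ lies in the reduction of $\mathfrak h_\delta$. By Bost's theorem, $\mathfrak h_\delta$ is the Lie algebra of an algebraic subgroup.

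Let $G'$ be the product of these subgroups over all $\delta$. The map $Y\to G/G'$ is killed by every $\delta_j$, so it is constant. Since $\beta$ vanishes on $\operatorname{Lie}G'$, we get $\omega=0$. ∎

### 6.4 Conclusion

Suppose $q>0$. Put $\mathfrak g=\mathfrak g(V)$, and let $\mathfrak g^0$ be the proper subalgebra of fields vanishing at $0$. If $\mathfrak g=\mathfrak g^0+[\mathfrak g,\mathfrak g]$, then by induction $\mathfrak g$ is the sum of $\mathfrak g^0$ and any term of its lower central series. This contradicts nilpotence. So some nonzero linear form $\chi$ on $\mathbb C^q$ satisfies
$$\chi([\xi,\eta](0))=0\quad\text{for all }\xi,\eta\in\mathfrak g.\tag{5}$$

Let $Y$ be the smooth open part of $Y_1(\mathrm{id})$ where $\varphi$ is transverse to the foliation. Define a regular $\mathbb C^q$-valued 1-form $\Theta$ on $Y$ as follows. If a tangent vector at $\varphi$ has component $v$ in $V$, its $\Theta$-value is the unique $x\in\mathbb C^q$ such that $v-d\varphi(x)$ is a multiple of $D$.

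Writing $y\circ\varphi=y_0+Mx$, we have $\Theta=M^{-1}dy_0$. On the plaque $L_1(\mathrm{id})$ the matrix $M$ is the identity, and the transverse parts of tangent vectors are the 1-jets of elements of $\mathfrak g$. On vectors corresponding to $\xi$ and $\eta$,
$$\Theta(\xi)=\xi(0),\qquad d\Theta(\xi,\eta)=\eta'(0)\xi(0)-\xi'(0)\eta(0)=[\xi,\eta](0).$$
By (5) and the density of the plaque, $\omega=\chi\circ\Theta$ is closed. It is nonzero by Lemma 6.1(1), and it vanishes on the lifted foliation.

Choose $y$ so that its differential at the point $t=0$ is defined over $\overline{\mathbb Q}$. Then $L_1(\mathrm{id})$ passes through a $\overline{\mathbb Q}$-point of a foliation defined over $\overline{\mathbb Q}$. Hence $Y$ and $\Theta$ are defined over $\overline{\mathbb Q}$. Closedness is a linear condition on $\chi$, so we may take $\chi\neq0$ defined over $\overline{\mathbb Q}$ as well.

A 1-jet is a point of $V$ together with $q$ tangent vectors. Functions of 1-jets are generated by the elements $r\in R$ and their differentials $d_jr$ evaluated on the $j$th vector. The lifted foliation is spanned by the fields
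$$\tilde D:\ r\mapsto Dr,\quad d_jr\mapsto d_j(Dr),$$
$$D_i:\ r\mapsto0,\quad d_ir\mapsto Dr,\quad d_jr\mapsto0\ \ (j\ne i),\qquad 1\le i\le q.$$

By Step 2, $\tilde D^p=0$ modulo almost every prime. Also $D_i^p=0$ modulo $p$, because $D_i^2$ kills the generators. A rational function killed by all these fields is constant on the dense plaque, hence constant.

Lemma 6.3 now gives $\omega=0$, a contradiction. So $q=0$ and $h$ is algebraic. This completes Step 3, and with it Theorem 5.3 and Theorem A. ∎

## 7. The size of the failure

The negative results of [BV] and, under CH, of [CCL] use a single scenario in which every anonymous predictor is correct only countably often. For analytic maps, that stronger form of failure requires CH.

**Proposition 7.1.** Suppose CH fails, and let $T$ consist of analytic increasing bijections. For every scenario $f$, some $T$-anonymous predictor is correct at uncountably many points.

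*Proof.* Identify $(f,x)$ with $(F,y)$ when some $g\in\langle T\rangle$ has $g(x)=y$ and $F\circ g=f$ on $(-\infty,x)$. Any assignment of guesses to classes is an anonymous predictor. If the pairs $(f,x)$ fall into uncountably many classes, make one correct guess in each.

Otherwise there are a point $z$ and $\aleph_1$ maps $g_i\in\langle T\rangle$, with the $g_i(z)$ distinct and $f\circ g_i=f$ on $(-\infty,z)$. Each $g_i$ is analytic off a closed discrete set, so we may assume that all are analytic on one interval $(q,z)$. They are pairwise distinct there.

As in Erdős [E], any two of them agree at only countably many points of $(q,z)$. Since $\mathfrak c>\aleph_1$, some $t\in(q,z)$ has all the $g_i(t)$ distinct. The predictor that always guesses $f(t)$ is correct at all these points. ∎

One refinement remains open here. If $h$ is smooth but nowhere analytic, Theorem A forces continuum many errors, but it does not show that they have positive outer measure.
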